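\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\stick}{\operatorname{stick}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\eop}[1]{\hfill$\bigstar_{\ref{#1}}$}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Remark}[Theorem]{Remark}
\makeatletter
\def\@begintheorem#1#2{\normalfont\trivlist
  \item[\hskip\labelsep{\bfseries #1\ #2.}]}
\def\@opargbegintheorem#1#2#3{\normalfont\trivlist
  \item[\hskip\labelsep{\bfseries #1\ #2\ (#3).}]}
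\makeatother
\newenvironment{Proof}{\noindent{\bf Proof.}}{\par\bigskip}
\newenvironment{ClaimProof}{\noindent{\bf Proof of the Claim.}}{\par\bigskip}

\begin{document}

\title{On stick and $\clubsuit$ at successors of singular strong limit cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for a singular strong limit $\lambda$, guessing the unbounded
subsets of $\lambda^+$ by $\lambda^+$ sets of size $\lambda$ does not imply
$2^\lambda=\lambda^+$. This settles a problem of Garti, Hayut and Shelah.
In our models $2^\lambda=\lambda^{++}$, and there is even a
$\clubsuit$-sequence on $\lambda^+$ all of whose members have order type
$\lambda$. We obtain this for $\lambda=\aleph_\omega$ from the optimal
assumption, a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$. From a
supercompact cardinal we obtain it with $\lambda$ of any prescribed
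cofinality. The proof follows the plan by which D\v zamonja and Shelah made
guessing fail at such cardinals.
\end{abstract}

\section{Introduction and background}

The stick principle at an infinite cardinal $\lambda$, written
$\stick(\lambda)$, asks for a family of $\lambda^+$ subsets of $\lambda^+$,
each of size $\lambda$, such that every unbounded subset of $\lambda^+$
includes a member of the family. It follows from $2^\lambda=\lambda^+$ and
can replace that equality in many constructions. At $\lambda=\aleph_0$ it is
strictly weaker. Baumgartner \cite{Ba} showed that it survives the addition
of many Sacks reals side by side, and models of $\clubsuit$ with the negation
of $CH$ were given by Shelah \cite{Sh} and by Fuchino, Shelah and Soukup
\cite{FSS}. We are interested in the case of a singular strong limit
$\lambda$, where $2^\lambda>\lambda^+$ means that the Singular Cardinal
Hypothesis fails. Here one has a negative result, contained in the proof of
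Theorem 3.1 of \cite{DjSh}.

\begin{Fact}[D\v zamonja-Shelah]\label{negative}\cite{DjSh}
Relative to a supercompact cardinal, it is consistent that $\lambda$ is a
singular strong limit, $2^\lambda=\lambda^{++}$, and there are
$\lambda^{++}$ unbounded subsets of $\lambda^+$, any two of which meet in
fewer than $\lambda$ points.
\end{Fact}

No set of size $\lambda$ is included in two of these subsets, so
$\stick(\lambda)$ fails in that model. Garti, Hayut and Shelah \cite{GHS},
working on a problem of Erd\H os and Hajnal, proved that $\stick(\lambda)$
implies $\lambda^+\nrightarrow(\lambda^+,(3)_{\cf(\lambda)})^2$ for singular
$\lambda$. They left open whether $\stick(\lambda)$ is consistent with
$2^\lambda>\lambda^+$ for any singular strong limit $\lambda$. As they point
out, the difficulty lies in the size of the guesses. Indeed, guesses of a
fixed size $\theta<\lambda$ exist in $ZFC$: write each $\gamma<\lambda^+$ as
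a union of $\cf(\lambda)$ pieces of size $<\lambda$, and take all subsets of
size $\theta$ of all the pieces.

We prove that the answer is positive. It is consistent that $\aleph_\omega$
is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and
$\stick(\aleph_\omega)$ is witnessed by a $\clubsuit$-sequence. This has
exactly the consistency strength of the failure of the Singular Cardinal
Hypothesis. The same guessing can be had at singular cardinals of any
prescribed cofinality. See Theorem \ref{main}.

We take from \cite{DjSh} the idea of deciding the guessing at $\kappa^+$
while $\kappa$ is still a large cardinal. One uses a
$(<\kappa)$-directed-closed forcing which also raises $2^\kappa$, and only
then makes $\kappa$ singular. The almost disjoint family of Fact
\ref{negative} survives the last step automatically, whereas a guessing
sequence has to deal with new sets. For this we use Galvin's argument
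(see \cite{BHM}) that among $\kappa^+$ sets in a normal measure there are
$\kappa$ whose intersection is in the measure. Its relevance to old subsets
of new sets in Prikry extensions is explained by Gitik in \cite{Gi17}.
Galvin's subfamily is a quickly converging sequence. When
$2^\kappa>\kappa^+$ there are too many candidates for it, and our task is to
list $\kappa^+$ candidates in advance.

In \S\ref{conv} we force a ladder system which guesses converging sequences,
with no control over their speed. In \S\ref{measure} we arrange a normal
measure modulo which $\kappa^+$ speeds suffice. In \S\ref{sing} we combine
the two and make $\kappa$ singular. The rest of this section lists the
notation and the known results that we need.

\begin{Notation}
In forcing, $q\le p$ means that $q$ is stronger. Until it is made singular
in \S\ref{sing}, $\kappa$ is strongly inaccessible, and
\[
S=S^{\kappa^+}_\kappa=\{\delta<\kappa^+:\,\cf(\delta)=\kappa\}.
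\]
A set is {\em small} if it has size $<\kappa$. We write $\Fn(I)$ for the set
of small partial functions from $I$ to $2$, ordered by reverse inclusion.
A {\em ladder system} is a sequence
$\bar\eta=\langle\eta_\delta:\,\delta\in S\rangle$ in which each
$\eta_\delta:\kappa\to\delta$ is strictly increasing and cofinal.
\end{Notation}

We use Laver's theorem in the form which its proof provides.

\begin{Fact}[Laver]\label{laver}\cite{La}, see also \cite{Cu10}.
Suppose that $\kappa$ is supercompact and $\theta<\kappa$.
\underline{Then} there is a $(\le\theta)$-closed forcing of size $\kappa$
whose extension $V$ has the following property. Let $G$ be generic over $V$
for a $(<\kappa)$-directed-closed forcing, and let $\chi$ be a cardinal. In
some generic extension $V'$ of $V[G]$ with no new $\chi$-sequences of
ordinals, there is an elementary $j:V\to M$ with critical point $\kappa$,
such that $j(\kappa)>\chi$ and $M$ is closed under the $\chi$-sequences of
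$V'$. Moreover, $\kappa$ is supercompact in $V[G]$.
\end{Fact}

\begin{Fact}[Gitik]\label{gitik}\cite{Gi89}, \cite{Gi91}, see also \cite{Cu10}.
The following are equiconsistent.
\begin{description}
\item{(a)} There is $\kappa$ with $o(\kappa)=\kappa^{++}$.
\item{(b)} There is a singular strong limit $\lambda$ with
$2^\lambda>\lambda^+$.
\item{(c)} $GCH$ holds and there is an extender ultrapower $j:V\to M$ with
critical point $\kappa$, such that ${}^\kappa M\subseteq M$,
$(\kappa^{++})^M=\kappa^{++}$ and
\[
M=\{j(f)(\gamma):\,f:\kappa\to V,\ \gamma<\kappa^{++}\}.
\]
\end{description}
\end{Fact}

\begin{Fact}[Term forcing]\label{term}\cite{Cu92}
Suppose that in a model $N$ the cardinal $\kappa$ is strongly inaccessible,
$R$ is a $\kappa$-cc forcing of size $\kappa$, and $\rho\ge\kappa$ is a
cardinal. Suppose that $H\subseteq R$ and $K\subseteq\Fn(\rho)^N$ are
generic over $N$. \underline{Then} $N[H][K]$ contains a filter on
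$\Fn(\rho)^{N[H]}$ which is generic over $N[H]$.
\end{Fact}

The next observation is the usual way of building generic filters over
ultrapowers.

\begin{Observation}\label{build}
Suppose that $N$ is an inner model closed under $\kappa$-sequences,
$\rho\ge\kappa$, and $Q\in N$ is $(\le\rho)$-closed in $N$. Suppose that the
set of maximal antichains of $Q$ in $N$ is a union of $\kappa^+$ families,
each of which belongs to $N$ and has size $\le\rho$ there.
\underline{Then} there is a filter on $Q$ generic over $N$.
\end{Observation}

[Why? For each family, the conditions which extend a member of each of its
antichains are dense. Decreasing sequences of length $<\kappa^+$ belong to
$N$, so they have lower bounds. Hence we can meet these $\kappa^+$ dense
sets one after another.]

\section{A convergent version of $\clubsuit$}\label{conv}

\begin{Definition}
Let $\bar\eta$ be a ladder system. Suppose that $X\subseteq\kappa^+$ is
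unbounded and $\bar u=\langle u_\alpha:\,\alpha\in X\rangle$ is a sequence
of functions from $\kappa$ to $V_\kappa$. For $\alpha\in X$ and
$f:\kappa\to\kappa$, we call $\delta\in S$ {\em $(\alpha,f)$-good} if
$\Rang(\eta_\delta)\subseteq X$ and, for all $\nu,\mu<\kappa$,
\[
f(\nu)\le\mu\ \Longrightarrow\ u_{\eta_\delta(\mu)}(\nu)=u_\alpha(\nu).
\]
We say that $\bar\eta$ {\em guesses convergence} if for all such $X$ and
$\bar u$ there are $\alpha$ and $f$ for which unboundedly many $\delta\in S$
are $(\alpha,f)$-good.
\end{Definition}

\begin{Theorem}\label{convth}
Suppose that $\kappa$ is strongly inaccessible and $\diamondsuit(S)$ holds.
\underline{Then} there are a ladder system $\bar\eta$ and a forcing notion
$P_\kappa$ such that
\begin{description}
\item{(i)} $P_\kappa$ is $(<\kappa)$-directed-closed, has size
$\kappa^{++}$ and preserves cardinals,
\item{(ii)} $P_\kappa$ forces that $2^\kappa=\kappa^{++}$,
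\item{(iii)} $P_\kappa$ forces that $\bar\eta$ guesses convergence.
\end{description}
\end{Theorem}

\begin{Remark}
Our conditions have size up to $\kappa$, and an extension may change only a
small part of what was left undecided. This way of mixing supports comes
from \cite{FSS}. The additional feature is that a condition may declare two
bits of the generic object to be equal without deciding either of them.
\end{Remark}

\begin{Proof}
Note that $2^\kappa=\kappa^+$. Choose $\bar\eta$ so that
\begin{description}
\item{$(\oplus)$} for every sequence $\langle Y_\mu:\,\mu<\kappa\rangle$ of
unbounded subsets of $\kappa^+$, there is $\delta\in S$ with
$\eta_\delta(\mu)\in Y_\mu$ for all $\mu<\kappa$.
\end{description}

[Why is this possible? Use $\diamondsuit(S)$ to guess
$\langle Y_\mu\cap\delta:\,\mu<\kappa\rangle$. If all the sets guessed at
$\delta$ are cofinal in $\delta$, pick $\eta_\delta(\mu)$ in the $\mu$-th of
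them.]

A condition in $P=P_\kappa$ is a function $p:\Dom(p)\to\Dom(p)$ such that
\begin{description}
\item{($\alpha$)} $\{0,1\}\subseteq\Dom(p)\subseteq\kappa^{++}$ and
$|\Dom(p)|\le\kappa$,
\item{($\beta$)} $p\circ p=p$, $p(1)=1$, and $p(\xi)\le\xi$ for all
$\xi\in\Dom(p)$.
\end{description}
Let $F(p)=\{\xi\in\Dom(p):\,\xi\ge2,\ p(\xi)=\xi\}$. We let $q\le p$ iff
\[
\Dom(p)\subseteq\Dom(q),\qquad q\circ p=q\rest\Dom(p),\qquad
F(p)\setminus F(q)\mbox{ is small}.
\]
The generic object will be a function $x:\kappa^{++}\to2$ with $x(0)=0$ and
$x(1)=1$, and $p$ promises that $x(\xi)=x(p(\xi))$. For $s\in\Fn(F(p))$ we
define a condition $p*s\le p$, with the same domain as $p$, by
\[
(p*s)(\xi)=
\begin{cases}
s(p(\xi))&\mbox{if }p(\xi)\in\Dom(s),\\
p(\xi)&\mbox{otherwise.}
\end{cases}
\]

\begin{Note}\label{basic}
\begin{description}
\item{(1)} The relation $\le$ is transitive. If $q\le p$ and
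$\xi\in\Dom(p)$, then $q(\xi)\le p(\xi)$. In particular, if $q$ fixes $\xi$
then so does $p$.
\item{(2)} If $r\supseteq p$ are conditions, then $r\le p$ and
$F(p)\subseteq F(r)$. The union of a $\subseteq$-chain of at most $\kappa$
conditions is a condition.
\item{(3)} For $s\in\Fn(F(p))$, we have $q\le p*s$ iff $q\le p$ and
$s\subseteq q$. Hence $r*t\le p*s$ whenever $r\supseteq p$ and
$s\subseteq t\in\Fn(F(r))$.
\item{(4)} Every small directed $D\subseteq P$ has a lower bound $m$, given
by
\[
m(\xi)=\min\{p(\xi):\,p\in D,\ \xi\in\Dom(p)\}.
\]
\end{description}
\end{Note}

[Why? Items (1)--(3) are read off the definitions. For (4), by (1) the
function $m$ agrees on any finite subset of its domain with all sufficiently
strong members of $D$. So $m$ is a condition and
$m\circ p=m\rest\Dom(p)$ for $p\in D$. Also $F(p)\setminus F(m)$ is covered
by the small sets $F(p)\setminus F(q)$ for $q\le p$ in $D$.]

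Call $q$ {\em clean over} $p$ if $q\le p$ and $q$ maps
$F(p)\setminus F(q)$ into $\{0,1\}$.

\begin{Claim}\label{clean}
(1) If $q\le p_0,p_1$, then some $q'\le q$ is clean over both $p_0$ and
$p_1$.

\noindent(2) If $q$ is clean over $p$, then $q=r*t$ for some condition
$r\supseteq p$ and some $t\in\Fn(F(p))$. If moreover $q\le p*s$, then
$s\subseteq t$.
\end{Claim}

\begin{ClaimProof}
(1) The set $Z=(F(p_0)\cup F(p_1))\setminus F(q)$ is small. Let $s$ be
constantly $0$ on $q[Z]\setminus\{0,1\}$, and let $q'=q*s$.

(2) Let $t=q\rest(F(p)\setminus F(q))$ and
$r=p\cup q\rest(\Dom(q)\setminus\Dom(p))$. For $\xi\notin\Dom(p)$, the
ordinal $r(\xi)=q(\xi)$ is fixed by $q$. So it is outside $\Dom(t)$, and by
Note \ref{basic}(1) it is fixed by $r$. Hence $r$ is a condition and $r*t$
agrees with $q$ outside $\Dom(p)$. On $\Dom(p)$ they agree because
$q(\xi)=q(p(\xi))$. The last assertion follows from Note \ref{basic}(3).
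\eop{clean}
\end{ClaimProof}

Let $G$ be $P$-generic over $V$. For every small $Z\subseteq\kappa^{++}$,
the conditions which map $Z$ into $\{0,1\}$ are dense. So we may define
$x:\kappa^{++}\to2$ by letting $x(\xi)$ be the unique $\varepsilon<2$ such
that $p(\xi)=\varepsilon$ for some $p\in G$.

\begin{Note}\label{generic}
Suppose that $p\in G$. Then $x(\xi)=x(p(\xi))$ for $\xi\in\Dom(p)$, and for
$s\in\Fn(F(p))$ we have $p*s\in G$ iff $s\subseteq x$. Moreover,
$x\rest F(p)$ is $\Fn(F(p))$-generic over $V$.
\end{Note}

[Why? The first sentence follows from the density just mentioned and Note
\ref{basic}(3). Now let $E\subseteq\Fn(F(p))$ be dense and $q\le p$. Extend
$q$ to a condition $r*t$ as in Claim \ref{clean}, and take $t'\supseteq t$
in $E$. Then $r*t'\le q$ forces $t'\subseteq x$.]

Say that $r$ {\em reduces} a dense open $D\subseteq P$ if
$\{s:\,r*s\in D\}$ is dense in $\Fn(F(r))$.

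\begin{Claim}\label{reduce}
For every $p\in P$ and any $\kappa$ dense open sets, there is a condition
$r\supseteq p$ with $|F(r)|=\kappa$ which reduces all of them.
\end{Claim}

\begin{ClaimProof}
Build a $\subseteq$-increasing continuous sequence
$\langle r_\zeta:\,\zeta<\kappa\rangle$, starting from some
$r_0\supseteq p$ with $|F(r_0)|=\kappa$. At step $\zeta$ we are handed one
of the sets $D$ and some $s\in\Fn(F(r_\zeta))$. Applying Claim \ref{clean}
to an extension of $r_\zeta*s$ in $D$, we find
$r_{\zeta+1}\supseteq r_\zeta$ and $t\supseteq s$ with
$r_{\zeta+1}*t\in D$. Let $r$ be the union, so $r*t\in D$ as well. Each
member of $\Fn(F(r))$ belongs to some $\Fn(F(r_\zeta))$, and these sets have
size $\kappa$. So bookkeeping ensures that every pair $(D,s)$ is treated.
\eop{reduce}
\end{ClaimProof}

By Claim \ref{reduce} and Note \ref{generic},
\begin{description}
\item{$(\odot)$} every $\kappa$-sequence of ordinals in $V[G]$ belongs to
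$V[x\rest F(r)]$ for some $r\in G$.
\end{description}
As $|\Fn(F(r))|\le\kappa$ and $|P|=\kappa^{++}$, it follows that $\kappa^+$
is preserved and that $2^\kappa\le\kappa^{++}$ in $V[G]$.

Next we check the $\kappa^{++}$-cc. Let $p_\gamma\in P$ for
$\gamma<\kappa^{++}$. If $\cf(\gamma)=\kappa^+$, then by ($\beta$) the
function $p_\gamma\rest\gamma$ maps a bounded subset of $\gamma$ to itself.
By Fodor's Lemma and $2^\kappa=\kappa^+$, there are $\gamma<\gamma'$ with
$p_\gamma\rest\gamma=p_{\gamma'}\rest\gamma'$ and
$\Dom(p_\gamma)\subseteq\gamma'$. Then $p_\gamma\cup p_{\gamma'}$ is a
common extension. This proves (i).

Call a multiple $\beta$ of $\kappa$ {\em free} if
$[\beta,\beta+\kappa)\subseteq F(p)$ for some $p\in G$. By density, the free
ordinals are cofinal in $\kappa^+$ and in $\kappa^{++}$. If
$\beta\ne\beta'$ are free, there is $r\in G$ such that $\beta+\zeta$ and
$\beta'+\zeta$ are in $F(r)$ for all large $\zeta<\kappa$. By Note
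\ref{generic}, $x(\beta+\zeta)\ne x(\beta'+\zeta)$ for some $\zeta<\kappa$.
This proves (ii).

Suppose that (iii) fails, and work in $V$. Let $p$ force that $\dot X$ and
$\langle\dot u_\alpha:\,\alpha\in\dot X\rangle$ form a counterexample. We may
assume that $\dot u_\alpha$ names a function from $\kappa$ to $V_\kappa$ for
every $\alpha<\kappa^+$. We build a $\subseteq$-increasing continuous
sequence of conditions $\langle p_i:\,i<\kappa^+\rangle$ with $p_0=p$, and
write $F_i=F(p_i)$. Step $i$ has two parts.

First, by Claims \ref{clean} and \ref{reduce}, choose an ordinal
$\gamma_i<\kappa^+$ above all earlier $\gamma_{i'}$, a condition
$r_i\supseteq p_i$ with $|F(r_i)|=\kappa$, and $s_i\in\Fn(F_i)$, such that
\begin{description}
\item{(a)} $r_i*s_i\Vdash\gamma_i\in\dot X$,
\item{(b)} for each $\nu<\kappa$, $r_i$ reduces the set of conditions
deciding $\dot u_{\gamma_i}(\nu)$.
\end{description}
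Fix a bijection $e_i:\kappa\to F(r_i)$. If $r_i\in G$, let $f_i(\nu)$ be the
least $\mu>\nu$ such that $r_i*(x\rest e_i[\mu])$ decides
$\dot u_{\gamma_i}(\nu)$. Such $\mu<\kappa$ exists by (b) and Note
\ref{generic}. Let $\dot f_i$ be a name for this function.

Second, some extension of $r_i*s_i$ decides a bound for the
$(\gamma_i,\dot f_i)$-good ordinals. Applying Claim \ref{clean} over $r_i$,
choose $p_{i+1}\supseteq r_i$, $t_i\in\Fn(F(r_i))$ and $\beta_i<\kappa^+$
such that
\begin{description}
\item{(c)} $p_{i+1}*t_i$ forces that $\gamma_i\in\dot X$ and that no
$\delta>\beta_i$ is $(\gamma_i,\dot f_i)$-good.
\end{description}

For $i\in S$ and $\mu<\kappa$, let $\tau(i,\mu)$ consist of the following
four items:
\begin{description}
\item{($\tau$1)} the partial function $t_i\circ e_i$,
\item{($\tau$2)} the set of all
$(w,\nu,a)\in{}^\mu2\times\mu\times V_\kappa$ with
$r_i*(w\circ e_i^{-1})\Vdash\dot u_{\gamma_i}(\nu)=a$,
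\item{($\tau$3)} the set $\{\zeta<\mu:\,e_i(\zeta)\in F_i\}$,
\item{($\tau$4)} the sequence
$\langle\min((F_i\cup\{\kappa^{++}\})\setminus e_i(\zeta)):\,
\zeta<\mu\rangle$.
\end{description}

\begin{Claim}\label{typical}
There is $i^*\in S$ such that for every $\mu<\kappa$ the set
\[
S_\mu=\{i\in S:\,i>i^*,\ \tau(i,\mu)=\tau(i^*,\mu)\}
\]
is unbounded in $\kappa^+$. For $i\in S_\mu$ and $\zeta<\mu$, we have
$e_{i^*}(\zeta)=e_i(\zeta)$ if $e_i(\zeta)\in F_i$, and
$e_{i^*}(\zeta)<e_i(\zeta)$ otherwise.
\end{Claim}

\begin{ClaimProof}
The first three items of $\tau(i,\mu)$ belong to $V_\kappa$. Let
$T_k=(V_\kappa)^3\times{}^{<\kappa}(F_k\cup\{\kappa^{++}\})$, a set of size
$\kappa$. As $\cf(i)=\kappa$, we have $\tau(i,\mu)\in T_k$ for some $k<i$.
Consider the sets $\{i\in S:\,\tau(i,\mu)=\tau\}$ for $\tau\in T_k$ and
$\mu<\kappa$, and let $b(k)<\kappa^+$ bound all those which are bounded. Any
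$i^*\in S$ closed under $b$ satisfies the first assertion.

Let $i\in S_\mu$ and $\zeta<\mu$, and let $\xi$ be the common $\zeta$-th
entry of ($\tau$4). If $e_i(\zeta)\in F_i$, then by ($\tau$3) both
$e_i(\zeta)$ and $e_{i^*}(\zeta)$ equal $\xi$. Otherwise
$e_{i^*}(\zeta)<\xi$. Now $e_{i^*}(\zeta)\in F_{i^*+1}\subseteq F_i$, while
$F_i$ is disjoint from $[e_i(\zeta),\xi)$. Hence
$e_{i^*}(\zeta)<e_i(\zeta)$.
\eop{typical}
\end{ClaimProof}

{\em Continuation of the Proof of Theorem \ref{convth}}.
Fix $\mu_0<\kappa$ with $\Dom(t_{i^*})\subseteq e_{i^*}[\mu_0]$, and write
$\bar\mu=\max(\mu,\mu_0)$. Apply $(\oplus)$ to the sets
\[
Y_\mu=\{\gamma_i:\,i\in S_{\bar\mu},\ \gamma_i>\beta_{i^*}\}.
\]
We get $\delta>\beta_{i^*}$ and a strictly increasing sequence
$\langle i_\mu:\,\mu<\kappa\rangle$ with $i_\mu\in S_{\bar\mu}$ and
$\eta_\delta(\mu)=\gamma_{i_\mu}$. Let $r=\bigcup_{\mu<\kappa}p_{i_\mu+1}$
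and
\[
Z_\mu=e_{i_\mu}[\bar\mu]\setminus F_{i_\mu}.
\]
Each $Z_\mu$ is a small subset of $F_{i_\mu+1}\setminus F_{i_\mu}$. So these
sets are pairwise disjoint, and disjoint from $F_{i^*+1}$. Define $\sigma$
on $F(r)\cup\{0,1\}$ by
\[
\sigma(e_{i_\mu}(\zeta))=e_{i^*}(\zeta)\quad\mbox{if }
e_{i_\mu}(\zeta)\in Z_\mu,
\]
and let $\sigma$ be the identity elsewhere. Then
$\sigma\circ\sigma=\sigma$, and by Claim \ref{typical} we have
$\sigma(\xi)\le\xi$. Hence $r'=\sigma\circ r$ is a condition, and
$r'\supseteq p_{i^*+1}$. Although $r'$ need not extend $r$, we do have
$r'\le p_{i_\mu+1}$ for each $\mu$, because
\[
F_{i_\mu+1}\setminus F(r')=\bigcup_{\mu'\le\mu}Z_{\mu'}
\]
is small.

Take a generic $G$ containing $r'*t_{i^*}$. By Claim \ref{typical}, the
definition of $\sigma$ and Note \ref{generic}, for every $\mu$ we have
\[
(x\circ e_{i_\mu})\rest\bar\mu=(x\circ e_{i^*})\rest\bar\mu.
\]
Call this function $w_\mu$. Since $t_{i^*}\subseteq x$ and
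$\bar\mu\ge\mu_0$, item ($\tau$1) gives $t_{i_\mu}\subseteq x$. So
$p_{i_\mu+1}*t_{i_\mu}\in G$, and $\eta_\delta(\mu)\in X$ by (c).

Now let $f_{i^*}(\nu)\le\mu<\kappa$, and let $a=u_{\gamma_{i^*}}(\nu)$. By
the definition of $f_{i^*}$, the triple $(w_\mu,\nu,a)$ belongs to item
($\tau$2) of $\tau(i^*,\bar\mu)=\tau(i_\mu,\bar\mu)$. As
$r_{i_\mu}*(w_\mu\circ e_{i_\mu}^{-1})\in G$, we get
$u_{\eta_\delta(\mu)}(\nu)=a$. Thus $\delta$ is
$(\gamma_{i^*},f_{i^*})$-good. But $\delta>\beta_{i^*}$ and
$p_{i^*+1}*t_{i^*}\in G$, contradicting (c).
\eop{convth}
\end{Proof}

\section{A narrow measure}\label{measure}

\begin{Definition}
A normal measure $U$ on $\kappa$ is {\em narrow} if there are functions
$\phi_\ell$ $(\ell<\kappa^+)$, defined on the infinite cardinals below
$\kappa$, such that
\begin{description}
\item{(i)} $\phi_\ell(\nu)\subseteq\kappa$ and
$|\phi_\ell(\nu)|\le\nu^{+3}$,
\item{(ii)} for every $g:\kappa\to\kappa$ there is $\ell$ with
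$\{\nu:\,g(\nu)\in\phi_\ell(\nu)\}\in U$.
\end{description}
We let $(\ast)_{\kappa,U}$ be the statement that $2^\kappa=\kappa^{++}$,
some ladder system guesses convergence, and $U$ is a narrow normal measure
on $\kappa$.
\end{Definition}

\begin{Theorem}\label{narrow}
(1) Suppose that $\kappa$ is supercompact and $\theta<\kappa$.
\underline{Then} in a forcing extension with no new $\theta$-sequences,
$(\ast)_{\kappa,U}$ holds for the normal measure $U$ derived from some
embedding witnessing that $\kappa$ is $\kappa^{++}$-supercompact.

\noindent(2) The existence of $\kappa$ and $U$ with $(\ast)_{\kappa,U}$ is
consistent relative to a cardinal with $o(\kappa)=\kappa^{++}$.
\end{Theorem}

\begin{Remark}
Part (1) suffices for everything in \S\ref{sing} except the exact
consistency strength. Part (2) adapts Woodin's argument for violating $GCH$
at a measurable cardinal, see \cite{Cu10}. The device of prescribing part of
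a lifted Cohen generic, used in both parts, is also from there.
\end{Remark}

\begin{Proof}
(1) Apply Fact \ref{laver}, add a Cohen subset of $\kappa^+$, and apply Fact
\ref{laver} again. Call the result $V$. The middle step forces
$\diamondsuit(S)$, and the last step preserves it, having size $\kappa$. Let
$G$ be $P_\kappa$-generic over $V$. We keep the notation of \S\ref{conv}. By
Theorem \ref{convth}, it remains to find the measure in $V[G]$.

Let $\langle\beta_\ell:\,\ell<\kappa^+\rangle$ list the free ordinals below
$\kappa^+$ in increasing order. Let $\phi_\ell(\nu)$ consist of the first
$\nu^{+3}$ members of
\[
\{\zeta<\kappa:\,x(\beta_\ell+\nu+\zeta)=1\}.
\]
Take $V'$ and $j:V\to M$ from Fact \ref{laver}, with
$\chi=(2^{\kappa^{++}})^{V[G]}$. Then $j[G]\in M$. Let $m\in j(P_\kappa)$ be
its lower bound given by Note \ref{basic}(4). If $q\le r$ are in $G$, then
$F(r)\setminus F(q)$ is small, so
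$j(F(r))\setminus j(F(q))\subseteq j[\kappa^{++}]$. Hence
\begin{equation}\label{stillfree}
j(F(r))\setminus j[\kappa^{++}]\subseteq F(m)\qquad\mbox{for all }r\in G.
\end{equation}

Working in $V'$, we build an increasing sequence of partial functions from
$j(\kappa^{++})$ to $2$, each belonging to $M$ and of size $<j(\kappa)$
there. We start with
$s^0=\{(j(\xi),x(\xi)):\,\xi<\kappa^{++}\}$. At limits we take unions, which
the closure of $M$ allows. There are $\kappa^+$ stages.

At stage $\ell$, consider all pairs $(r,\dot g)$ such that $r\in G$,
$\Dom(r)\cap\kappa^+\subseteq\beta_\ell$, and $\dot g\in V$ is a nice
$\Fn(F(r))$-name for a function from $\kappa$ to $\kappa$. There are at most
$\kappa^{++}$ of them. For each in turn, extend the current function inside
$j(F(r))$, so that its restriction to $j(F(r))$ decides $j(\dot g)(\kappa)$.
Let $Y_\ell$ be the set of values so decided. It belongs to $M$, has size
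$\le\kappa^{++}$, and is bounded in $j(\kappa)$. No point of the interval
\[
[\,j(\beta_\ell)+\kappa,\ j(\beta_\ell)+j(\kappa)\,)
\]
has been used so far. Finish the stage by assigning a value to
$j(\beta_\ell)+\kappa+\zeta$ for each $\zeta\le\sup(Y_\ell)$, namely $1$ if
$\zeta\in Y_\ell$ and $0$ otherwise.

Let $s$ be the final function. By (\ref{stillfree}) and since each
$\beta_\ell$ is free, we have $\Dom(s\setminus s^0)\subseteq F(m)$. Let
$G^*$ be $j(P_\kappa)$-generic over $V'$ with $m*(s\setminus s^0)\in G^*$.
Then $j$ lifts to $j:V[G]\to M[G^*]$, and $s\subseteq j(x)$. No
$\chi$-sequences of ordinals have been added to $V[G]$. So the normal fine
measure on $[\kappa^{++}]^{<\kappa}$ derived from $j$ belongs to $V[G]$. The
normal measure derived from its ultrapower is
$U=\{B:\,\kappa\in j(B)\}$.

Let $g:\kappa\to\kappa$ be in $V[G]$. By $(\odot)$, it is named by a pair
treated at some stage $\ell$, so $j(g)(\kappa)\in Y_\ell$. Since
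$\otp(Y_\ell)<\kappa^{+3}$, the last part of that stage ensures
$Y_\ell\subseteq j(\phi_\ell)(\kappa)$. Hence $U$ is narrow.

\medskip
\noindent(2) Start with $j:V_0\to M_0$ as in Fact \ref{gitik}(c). Write
$j=k\circ i$, where $i:V_0\to N$ is the ultrapower by the derived normal
measure. Let $C=\Fn(\kappa^{++})$.

{\em A Cohen generic over the target model.}
The forcing $i(C)$ is $(\le\kappa)$-closed in $V_0$. It is also
$\kappa^{++}$-cc, since by the $\Delta$-system lemma any $\kappa^{++}$
members of ${}^\kappa C$ include two which are termwise compatible. Force
with $i(C)$, obtaining $K$, and then add a Cohen subset of $\kappa^+$. The
resulting model $V_1$ has the same cardinals and $\kappa$-sequences of
ordinals as $V_0$, and satisfies $\diamondsuit(S)$.

Every dense open subset in $M_0$ of the image of this two-step forcing has
the form $j(f)(\gamma)$, with all values of $f$ dense open. So it includes
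the image of the dense set $\bigcap_{\nu<\kappa}f(\nu)$. Hence the pointwise
image of our generic generates a generic over $M_0$, and $j$ lifts in $V_1$
to $j:V_1\to M_1$. The lifted embedding still has the properties listed in
Fact \ref{gitik}(c).

Similarly, a dense open subset $j(f)(\gamma)$ of $j(C)$ includes $k(D)$,
where $D=\bigcap\{i(f)(\gamma'):\,\gamma'<(\kappa^{++})^N\}$ is dense in
$i(C)$. So $k[K]$ generates a filter $K^*$ on $j(C)$ which is generic over
$M_0$. It is generic over $M_1$ too, because antichains of $j(C)$ have size
at most $j(\kappa)$ in $M_1$, and $M_1$ adds no $j(\kappa)$-sequences to
$M_0$.

{\em Lifting below $\kappa$.}
Let $R$ be the Easton support iteration of length $\kappa$ which forces with
$P_\nu$ at each strongly inaccessible $\nu<\kappa$. It is $\kappa$-cc of
size $\kappa$, and keeps $\kappa$ strongly inaccessible. Let $G_0$ be
$R$-generic over $V_1$, let $V=V_1[G_0]$, and let $G$ be $P_\kappa$-generic
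over $V$. Theorem \ref{convth} applies in $V$, so again we only need the
measure in $V[G]$.

The model $M_1[G_0]$ is closed under the $\kappa$-sequences of $V$ and has
the same $\kappa^{++}$. So it computes $P_\kappa$ correctly, and
$j(R)=R*P_\kappa*R'$ for a tail $R'$. By $(\odot)$, every $\kappa$-sequence
of ordinals in $V[G]$ is computed from $x$ and a name of size $\kappa$ in
$V$. So $M_1[G_0][G]$ is closed under the $\kappa$-sequences of $V[G]$. In
this model $R'$ is $(\le\kappa^{++})$-closed and has $j(\kappa)$ maximal
antichains. Also
\begin{equation}\label{cover}
j(\kappa)=\bigcup\{j(f)[\kappa^{++}]:\,f\in{}^\kappa\kappa\cap V_1\},
\end{equation}
and there are only $\kappa^+$ such $f$. By Observation \ref{build}, there is
in $V[G]$ a filter $H$ on $R'$ generic over $M_1[G_0][G]$. So $j$ lifts to
$j:V\to M=M_1[G_0][G][H]$.

{\em Lifting through $P_\kappa$.}
Apply Fact \ref{term} in $M_1$ to $j(R)$ and $K^*$. We get a function
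$y:j(\kappa^{++})\to2$ in $V[G]$ which is generic over $M$ for
$j(\Fn(\kappa^{++})^V)$. Let $y'(j(\xi))=x(\xi)$ for $\xi<\kappa^{++}$, and
let $y'$ agree with $y$ elsewhere. For $r\in G$, the two functions differ on
at most $\kappa$ points of $j(F(r))$, and the set of these points is in $M$.
So $y'\rest j(F(r))$ is $j(\Fn(F(r)))$-generic over $M$. Let $G^*$ be the
upward closure of
\[
\{j(r)*s:\,r\in G,\ s\in j(\Fn(F(r))),\ s\subseteq y'\}.
\]
This is a filter.

[Why? Consider two generators $j(r_n)*s_n$ $(n<2)$. By Claim
\ref{clean}(1) there is $q\in G$ clean over both $r_n$. Let
$q^*=j(q)*((s_0\cup s_1)\rest j(F(q)))$, which is another generator. By Note
\ref{basic}(3) it suffices to check that $s_n\subseteq q^*$. This is clear
at points of $j(F(q))$. Any other point of $\Dom(s_n)$ is $j(\xi)$ for some
$\xi\in F(r_n)\setminus F(q)$, and then
$q^*(j(\xi))=q(\xi)=x(\xi)=s_n(j(\xi))$.]

A dense open $D\subseteq j(P_\kappa)$ in $M$ has the form $j(f)(\gamma)$,
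where $f\in V$ lists $\kappa$ dense open subsets of $P_\kappa$. By Claim
\ref{reduce} some $r\in G$ reduces all of these, so $j(r)$ reduces $D$. By
the genericity of $y'\rest j(F(r))$, the filter $G^*$ meets $D$. As
$j[G]\subseteq G^*$, the embedding lifts inside $V[G]$ to
$j:V[G]\to M[G^*]$.

Let $U$ be the derived normal measure. Given $g:\kappa\to\kappa$ in $V[G]$,
by (\ref{cover}) there is $f\in{}^\kappa\kappa\cap V_1$ with
$j(g)(\kappa)\in j(f)[\kappa^{++}]$. So the $\kappa^+$ functions
$\nu\mapsto f[\nu^{++}]$ witness that $U$ is narrow.
\eop{narrow}
\end{Proof}

\section{A preservation of guessing}\label{sing}

\begin{Theorem}\label{main}
Let $(\ast\ast)_\lambda$ be the statement that $\lambda$ is a singular
strong limit with $2^\lambda=\lambda^{++}$, and that for some
$T\subseteq\{\delta<\lambda^+:\,\cf(\delta)=\cf(\lambda)\}$ there is
$\langle A_\delta:\,\delta\in T\rangle$ such that
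\begin{description}
\item{(i)} $A_\delta$ is a cofinal subset of $\delta$ of order type
$\lambda$,
\item{(ii)} every unbounded $X\subseteq\lambda^+$ includes $A_\delta$ for
stationarily many $\delta\in T$.
\end{description}
\underline{Then}
\begin{description}
\item{(1)} $(\ast\ast)_{\aleph_\omega}$ is equiconsistent with the existence
of $\kappa$ with $o(\kappa)=\kappa^{++}$.
\item{(2)} If $\kappa$ is supercompact and $\theta<\kappa$ is regular, there
is a forcing extension in which $\cf(\kappa)=\theta$ and
$(\ast\ast)_\kappa$ holds.
\end{description}
\end{Theorem}

\begin{Remark}
Clearly $(\ast\ast)_\lambda$ implies $\stick(\lambda)$. So, together with
Fact \ref{negative}, the theorem shows that $\stick(\lambda)$ is not decided
by the assumption that $\lambda$ is a singular strong limit with
$2^\lambda=\lambda^{++}$. Neither is the existence of an almost disjoint
family as in that Fact.
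\end{Remark}

\begin{Proof}
The lower bound in (1) is given by Fact \ref{gitik}. For the rest, by
Theorem \ref{narrow} we may work in a model of $(\ast)_{\kappa,U}$, with
witnesses $\bar\eta$ and $\langle\phi_\ell:\,\ell<\kappa^+\rangle$. We first
thin out the ladders.

For $\delta\in S$, choose $h_\delta:\kappa\to\kappa$ which eventually
dominates each of the $\kappa$ functions $\nu\mapsto\sup(\phi_\ell(\nu))$
for $\ell<\delta$. Then every $f:\kappa\to\kappa$ satisfies $f\le h_\delta$
modulo $U$ for all large enough $\delta$. Let
\[
A_\delta=\{\eta_\delta(\xi):\,\xi<\kappa,\ \cf(\xi)=\omega,\
h_\delta[\xi]\subseteq\xi\}.
\]
This is a cofinal subset of $\delta$ of order type $\kappa$.

\begin{Claim}\label{fast}
Suppose that $X\subseteq\kappa^+$ is unbounded and
$u_\alpha:\kappa\to V_\kappa$ for $\alpha\in X$. \underline{Then} there are
$\delta\in S$, $\alpha\in X$ and $B\in U$ such that $A_\delta\subseteq X$,
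and the increasing enumeration $\langle\alpha_\mu:\,\mu<\kappa\rangle$ of
$A_\delta$ satisfies
\[
\nu\in B\ \ \&\ \ \nu\le\mu<\kappa\ \Longrightarrow\
u_{\alpha_\mu}(\nu)=u_\alpha(\nu).
\]
\end{Claim}

\begin{ClaimProof}
Take $\alpha$ and $f$ with unboundedly many $(\alpha,f)$-good ordinals.
Choose such an ordinal $\delta$ for which $f\le h_\delta$ modulo $U$. Let
$B$ be the set of regular uncountable $\nu<\kappa$ with
$f(\nu)\le h_\delta(\nu)$. Suppose that $\nu\in B$ and $\nu\le\mu$, and
write $\alpha_\mu=\eta_\delta(\xi)$. Then $\xi\ge\mu\ge\nu$, and
$\xi\ne\nu$ because $\cf(\xi)=\omega$. As $\xi$ is closed under $h_\delta$,
we get $f(\nu)\le h_\delta(\nu)<\xi$, so the goodness of $\delta$ applies.
\eop{fast}
\end{ClaimProof}

In each of the two forcing notions $Q$ used below, a condition consists of a
stem in $V_\kappa$ and an upper part, and conditions with the same stem are
compatible. So $Q$ is $\kappa^+$-cc. It has size $\kappa^{++}$, and hence
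preserves $2^\kappa=\kappa^{++}$. We shall verify that
\begin{description}
\item{$(\otimes)$} if $X\subseteq\kappa^+$ is unbounded and the conditions
$q_\alpha$ $(\alpha\in X)$ have the same stem, then for some $\delta\in S$
we have $A_\delta\subseteq X$ and $\{q_\alpha:\,\alpha\in A_\delta\}$ has a
lower bound.
\end{description}
This gives (ii) in the extension by $Q$, with $\lambda=\kappa$ and $T=S$.

[Why? Let $q$ force that $\dot Y\subseteq\kappa^+$ is unbounded. For
unboundedly many $\alpha$ there is $q_\alpha\le q$ forcing
$\alpha\in\dot Y$, and $\kappa^+$ of these conditions have the same stem.
The lower bound given by $(\otimes)$ forces $A_\delta\subseteq\dot Y$. So in
the extension every unbounded set includes some $A_\delta$. Given also a
club $E$, first thin out the set so that any two of its members are
separated by a point of $E$. The resulting $\delta$ is then in $E$.]

\medskip
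\noindent(1) Let $j:V\to N$ be the ultrapower by $U$. The Levy collapse
$\Col(\kappa^{+4},<j(\kappa))^N$ has $j(\kappa)$ maximal antichains in $N$.
By narrowness, $j(\kappa)$ is the union of the $\kappa^+$ sets
$[\phi_\ell]_U$, each of which has size $\le\kappa^{+3}$ in the sense of
$N$. So Observation \ref{build} gives a filter $K$ on this collapse which is
generic over $N$.

Let $Q$ be Prikry forcing with interleaved collapses guided by $K$. A stem
has the form $\langle c_{-1},\rho_0,c_0,\ldots,\rho_{n-1},c_{n-1}\rangle$,
where $\rho_0<\dots<\rho_{n-1}<\kappa$ are strongly inaccessible,
$c_{-1}\in\Col(\omega_1,<\rho_0)$ and
$c_k\in\Col(\rho_k^{+4},<\rho_{k+1})$, with $\rho_n$ read as $\kappa$. An
upper part is a function $H$ with $\Dom(H)\in U$,
$H(\nu)\in\Col(\nu^{+4},<\kappa)$ and $[H]_U\in K$. An extension may
strengthen the $c_k$, append pairs $\rho,c$ with $\rho\in\Dom(H)$ and
$c\supseteq H(\rho)$, shrink $\Dom(H)$, and strengthen the values of $H$.
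This forcing, due to Magidor and Woodin, makes $\kappa$ into $\aleph_\omega$
and keeps it a strong limit, see \cite{Gi89} and \cite{Cu92}.

To verify $(\otimes)$, let $q_\alpha=(s,H_\alpha)$. Let
$u_\alpha(\nu)=\{H_\alpha(\nu)\}$ if $\nu\in\Dom(H_\alpha)$, and
$u_\alpha(\nu)=\emptyset$ otherwise. Take $\delta$, $\alpha$, $B$ and
$\langle\alpha_\mu:\,\mu<\kappa\rangle$ from Claim \ref{fast}. By normality,
the set
\[
B'=\{\nu\in B\cap\Dom(H_\alpha):\,(\forall\mu<\nu)\
\nu\in\Dom(H_{\alpha_\mu})\}
\]
is in $U$. By the Claim, $B'\subseteq\Dom(H_{\alpha_\mu})$ for every
$\mu<\kappa$, and for $\nu\in B'$ we may define
\[
H(\nu)=\bigcup_{\mu<\kappa}H_{\alpha_\mu}(\nu)
=H_\alpha(\nu)\cup\bigcup_{\mu<\nu}H_{\alpha_\mu}(\nu).
\]
By normality again,
$[H]_U=[H_\alpha]_U\cup\bigcup_{\mu<\kappa}[H_{\alpha_\mu}]_U$. This is the
greatest lower bound of a subset of $K$ which has size $\le\kappa$ and so
lies in $N$. Hence $[H]_U\in K$. Restricting $H$ to the $U$-large set on
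which its values are conditions in the collapse, we obtain the lower bound
$(s,H)$.

\medskip
\noindent(2) We use the model of Theorem \ref{narrow}(1). There $U$ is
derived from some $j:V\to M$ with $M$ closed under $2^\kappa$-sequences. For
$\xi<\theta$ define by recursion
\[
d_\xi=\langle\kappa\rangle^\frown\langle U_\zeta:\,\zeta<\xi\rangle\in M,
\qquad U_\xi=\{E\subseteq V_\kappa:\,d_\xi\in j(E)\}.
\]
Let $Q$ be Radin forcing with this sequence of measures. It preserves
cardinals and keeps $\kappa$ a strong limit. Below a condition which makes
the generic club start above $\theta$, it forces $\cf(\kappa)=\theta$, see
\cite{Ra} and \cite[\S5]{Gi10}. An upper part is a set
$E\in\bigcap_{\xi<\theta}U_\xi$ of measure sequences, which we may assume to
have length $<\theta$. Shrinking $E$ gives a stronger condition. We write
$\kappa(d)$ for the first entry of a measure sequence $d$.

To verify $(\otimes)$, let $q_\alpha=(s,E_\alpha)$ and
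$u_\alpha(\nu)=\{d\in E_\alpha:\,\kappa(d)=\nu\}\in V_\kappa$. Apply Claim
\ref{fast}, and let
\[
E=\{d\in E_\alpha:\,\kappa(d)\in B\ \ \&\ \ (\forall\mu<\kappa(d))\
d\in E_{\alpha_\mu}\}.
\]
Since $\kappa(d_\xi)=\kappa\in j(B)$, we have $d_\xi\in j(E)$ for each
$\xi<\theta$. So $(s,E)$ is a condition. Let $d\in E$ and $\mu<\kappa$. If
$\mu<\kappa(d)$, then $d\in E_{\alpha_\mu}$ by the definition of $E$.
Otherwise $d\in u_\alpha(\kappa(d))=u_{\alpha_\mu}(\kappa(d))$, and again
$d\in E_{\alpha_\mu}$. So $(s,E)$ is the required lower bound.
\eop{main}
\end{Proof}

\begin{Remark}
The proof of the chain condition of $P_\kappa$ uses that every coordinate
has at most $\kappa^+$ predecessors. So our method only gives
$2^\lambda=\lambda^{++}$. We do not know whether $\stick(\lambda)$ is
consistent with $2^\lambda>\lambda^{++}$ for a singular strong limit
$\lambda$.
\end{Remark}

\end{document}
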